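# Rotation-Curve Sum Rules as a Signature of Decaying Dark Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deciding from a sky map whether dark matter (DM) decays or annihilates has relied on a model of the halo. We show that a decay signal obeys an infinite set of exact sum rules. Certain angular moments are fixed by the DM potential in the Galactic plane, whatever the profile, triaxiality or tilt of the halo, and these are all the linear constraints that this potential imposes. When it is axisymmetric, the odd moments reconstruct the DM rotation curve inside the solar circle. We then show that annihilation violates the sum rules in every halo whose density contours are nested spheroids aligned with the disk, unless the density is uniform out to the Sun. The profile is arbitrary and the flattening may vary with radius. We bound the violation from below using only the rotation curve and an upper limit on the local density. The test is independent of the DM mass, rate and spectrum.

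**Introduction.** A sharp feature in the spectrum of Galactic photons or neutrinos would be strong evidence for DM. Whether the DM decays or annihilates is encoded in the sky map, since the emissivity scales as $\rho$ in one case and as $\rho^2$ in the other. However, decay in a halo $\rho$ looks exactly like annihilation in a halo proportional to $\rho^{1/2}$. Some independent knowledge of the halo is needed.

Ruderman and Volansky [1] took this knowledge from N-body simulations. They argued that a hard feature correlated with the cosmic-ray lepton excess would favor decay, because annihilation would be too bright at the Galactic Center (GC). They also noted that a shallow central density would evade their argument. Gamma-ray limits have since put the decay explanation of the leptons under strong pressure [2], but the same question arises for any halo signal.

Other morphological tests compare parametric templates [3], as do recent studies of candidate signals [4]. Departures from sphericity have been treated with samples of simulated halos [5] and with families of triaxial, tilted templates [6]. For a spherical halo one can avoid templates, by recovering the emissivity from the map [7] and the density from the rotation curve [8]. For a halo of unknown shape, the only exact link between map and dynamics that we know of is the elementary one for the dipole. It holds because flux and gravity both obey an inverse-square law, a fact long used in cosmology [9].

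Below we find the complete set of such links for the potential in the Galactic plane. We then use them to close the loophole of [1] for all aligned spheroidal halos: neither a core nor a change of flattening lets annihilation imitate decay, unless the core is exactly uniform and contains the Sun.

**A Test.** We place the Sun at the origin, in the plane $z=0$, with the GC at distance $R$ and longitude $l=0$. The intensity of primary photons or neutrinos from the direction $\hat n=(l,b)$ is proportional to $\int_0^\infty\varepsilon(s\hat n)\,ds$. Here $\varepsilon=\rho$ for decay and $\varepsilon=\rho^2$ for annihilation. We assume that $\rho$ and $\varepsilon$ are integrable, and smooth near the solar circle.

With $\mu=|\sin b|$ and $m=0,1,2,\dots$, define

$$w_m=(m+\mu)\left(\frac{1-\mu}{1+\mu}\right)^{m/2}e^{iml},\tag{1}$$

$$M_m[\varepsilon]=\int d\Omega\,w_m\int_0^\infty\varepsilon\,ds=\int d^3x\,\varepsilon\,\frac{w_m}{s^2}.\tag{2}$$

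The map gives these moments up to one common factor, which contains the particle physics. An isotropic background drops out for $m\ge1$.

Let $\Phi$ be the potential of the DM alone. If it is axisymmetric in the plane, let $v^2=r\,d\Phi/dr$ be the DM contribution to the rotation curve at Galactocentric radius $r$. The simplest form of the test compares

$$T=\frac{M_3}{M_1}\qquad\text{with}\qquad T_{\rm dyn}=\frac{4}{R^2v^2(R)}\int_0^R v^2\,r\,dr-1 .\tag{3}$$

We will show that *decay gives $T=T_{\rm dyn}$ whatever the halo does away from the plane, while annihilation in a spheroidal halo gives $T>T_{\rm dyn}$ by a calculable margin.*

We need two properties of the weights. For $z\neq0$ and $p=s\cos b$, one has $\int_0^\infty J_m(kp)e^{-k|z|}dk=s^{-1}[(s-|z|)/p]^m$ [10]. Differentiating in $|z|$ gives

$$\frac{w_m}{s^2}=e^{iml}\int_0^\infty dk\,k\,J_m(kp)\,e^{-k|z|}.\tag{4}$$

Thus $w_m/s^2$ is harmonic off the plane. Equivalently, $(\Delta+2)w_m=0$ in each open hemisphere, where $\Delta$ is the Laplacian on the sky. At the equator $w_m$ is continuous, with $\partial_\mu w_m=(1-m^2)e^{iml}$. Hence

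$$(\Delta+2)\,w_m=2(1-m^2)\,e^{iml}\,\delta(b).\tag{5}$$

**Decay Signatures.** Our first result assumes no symmetry. *For decay, every $M_m$ is fixed by the DM potential in the Galactic plane:*

$$M_1[\rho]=\frac{g_x+ig_y}{G},\qquad M_m[\rho]=\frac{1-m^2}{2\pi G}\lim_{s_0\to0}\int_{z=0,\;s>s_0}\!\!d^2x\,\frac{\Phi-\Phi_\odot}{s^3}\,e^{iml}\quad(m\ne1).\tag{6}$$

Here $\mathbf g=-\nabla\Phi$ at the Sun, and the $x$ axis points to the GC. The case $m=1$ is the dipole relation mentioned above.

To derive Eq. (6), first take $\rho$ smooth and compactly supported. In heliocentric coordinates, Poisson's equation reads

$$4\pi G\rho=\partial_s^2\Phi+\frac2s\,\partial_s\Phi+\frac1{s^2}\Delta\Phi .$$

Define $\Psi(\hat n)=\int_{s_0}^\infty(\Phi-\Phi_\odot)\,ds/s^2$. Integrating along the line of sight, with one integration by parts, gives

$$4\pi G\int_{s_0}^\infty\rho\,ds=(\Delta+2)\Psi-\left[\partial_s\Phi+\frac{2(\Phi-\Phi_\odot)}{s}\right]_{s=s_0}.\tag{7}$$

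The operator $\Delta+2$ is that of the Christoffel problem in convex geometry [11]. As $s_0\to0$, the last term, with its sign, tends uniformly to $3\hat n\cdot\mathbf g$.

Now multiply by $w_m$, integrate over the sky and use Eq. (5). The first term becomes $2(1-m^2)\oint\Psi e^{iml}dl$, taken along the equator. The term $3\hat n\cdot\mathbf g$ contributes only for $m=1$, where $w_1=\cos b\,e^{il}$, and gives $4\pi(g_x+ig_y)$. This proves Eq. (6). Both sides are bounded linear functionals of the mass outside any fixed ball around the Sun. The result therefore extends to cusps, subhalos and halos of unbounded extent.

There are no further sum rules of this kind. *Any smooth change $\delta D(\hat n)$ of the column density that preserves all the $M_m$ is produced by a change of density that leaves $\Phi$ unaltered in the plane.*

To see this, split $\delta D$ into parts odd and even in $b$. The odd part is produced by $\delta D_{\rm odd}(\hat n)\chi_1(s)$, where $\chi_1$ is a smooth bump with $\int\chi_1ds=1$. This density is odd in $z$, so its potential vanishes in the plane.

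The even part is orthogonal to the three dipole harmonics, by parity and because $\delta M_1=0$. These harmonics span the kernel of $\Delta+2$, so $(\Delta+2)\psi=4\pi G\,\delta D_{\rm even}$ has a smooth even solution. By Eq. (5) and $\delta M_m=0$, the restriction of $\psi$ to the equator contains only $\cos l$ and $\sin l$. We subtract dipole harmonics to make it vanish there.

Finally, set $\delta\Phi=\psi(\hat n)\chi_2(s)$, where $\chi_2$ is a bump supported away from $s=0$ with $\int\chi_2\,ds/s^2=1$. This potential vanishes in the plane. By Eq. (7), its density has column $\delta D_{\rm even}$. A small multiple of the total perturbation can be added to any halo that is positive on the support of the bumps.

We now specialize to a potential that is axisymmetric in the plane. *The odd moments are then Legendre coefficients of the rotation curve inside the solar circle:*

$$M_{2j+1}[\rho]=\frac1{GR}\int_{r=0}^{R}P_j\!\left(1-\frac{2r^2}{R^2}\right)dv^2(r),\qquad j=0,1,2,\dots\tag{8}$$

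Neither the flattening nor the outer rotation curve appears.

By Eq. (6), we may replace $\rho$ by its average around the Galactic axis, which has the same potential in the plane. It then suffices to treat a ring of unit mass, radius $\varpi$ and height $z\ne0$. For a point of the ring at Galactocentric azimuth $\phi$ from the Sun, Graf's addition theorem [10] gives

$$J_m(kp)\cos ml=\sum_{n=-\infty}^{\infty}J_{m+n}(kR)\,J_n(k\varpi)\cos n\phi .$$

The $\sin ml$ part is odd in $\phi$. Averaging Eq. (4) over $\phi$, we obtain

$$M_m=\int_0^\infty dk\,k\,J_m(kR)\,S(k),\qquad S(k)=J_0(k\varpi)\,e^{-k|z|}.\tag{9}$$

In the Bessel representation used by Toomre [12], the ring has $\Phi(r)=-G\int_0^\infty J_0(kr)S\,dk$. Therefore

$$\frac{dv^2}{dr}=G\,r\int_0^\infty dk\,k^2J_0(kr)\,S(k).\tag{10}$$

The Zernike integral [10] states that

$$\int_0^RP_j(1-2r^2/R^2)\,J_0(kr)\,r\,dr=\frac{R}{k}\,J_{2j+1}(kR).$$

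Applied to Eq. (10), it gives $GR$ times Eq. (9) with $m=2j+1$. All these integrals converge absolutely, so Eq. (8) holds for the ring.

To sum over rings, integrate the right side of Eq. (8) by parts twice. The result involves only $v^2(R)$, $\Phi(R)$ and an integral of $\Phi$ over the disk $r<R$ with a bounded weight. Each converges absolutely over the mass distribution, which completes the proof. This form also defines the integral when a steep cusp is present.

The first two cases are

$$M_1=\frac{v^2(R)}{GR},\qquad M_3=\frac1{GR}\left[\frac4{R^2}\int_0^Rv^2\,r\,dr-v^2(R)\right],\tag{11}$$

so $T=T_{\rm dyn}$. As a check, set $G=R=1$ and put a unit mass on the Galactic axis at height $z>0$, so that $s^2=1+z^2$. Equations (2) and (11) both give $M_3=(3s+z)(s-z)^3/s^3$.

Equation (8) can be inverted. Expanding $v^2$ in Legendre polynomials and using $(2j+1)P_j=P'_{j+1}-P'_{j-1}$, we find for $r<R$

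$$v^2(r)=\frac{GR}{2}\left[M_1+M_3+\sum_{j\ge1}(M_{2j+3}-M_{2j-1})\,P_j\!\left(1-\frac{2r^2}{R^2}\right)\right].\tag{12}$$

For bounded $v$ the series converges in the mean over the disk. A decay map therefore predicts the whole inner DM rotation curve, up to normalization.

One consequence needs very little dynamical input. If $v$ is nondecreasing on $[0,R]$, then $|P_j|\le1$ implies $|M_{2j+1}|\le M_1$ for all $j$. For any spherical emissivity, Eq. (11) gives $T=3-4\langle r\rangle/R$, where $\langle r\rangle$ is the mean radius of emission inside the solar sphere. Annihilation in an NFW halo has $r^2\varepsilon$ decreasing, so $T>1$ and it fails even this weak test. Cored halos require the sharper analysis to which we now turn.

**Annihilation Signatures.** Suppose that each region $\{\rho>t\}$ is a spheroid centered on the GC and aligned with the disk. Its equatorial and polar semi-axes, $a(t)$ and $c(t)$, are arbitrary nonincreasing functions. This class includes all decreasing spherical profiles, and halos that are oblate at some radii and prolate at others. We take

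$$\varepsilon=\rho^2+B\rho_\odot\rho,\qquad B\ge0,\tag{13}$$

where $\rho_\odot>0$ is the local density. The $B$ term allows for annihilation in subhalos that trace the smooth density, or for an admixture of decays.

Writing $\omega=v/r$, define

$$\beta=-\frac{d\ln\omega^2}{d\ln r}\bigg|_{R},\qquad\eta=\frac{4\pi G\rho_\odot}{3\,\omega^2(R)}.\tag{14}$$

Set $(\nu,\kappa)=(3,\,256/81)$ if no contour is prolate, and $(\nu,\kappa)=(2,\,8/3)$ otherwise.

Our second main result is that *annihilation gives $T>T_{\rm dyn}$ in every such halo, unless $\rho$ nowhere exceeds $\rho_\odot$. Outside that exceptional case, and for $\beta<\nu$,*

$$1-\frac{T_{\rm dyn}}{T}\;\ge\;\left(1-\frac\beta\nu\right)\frac{(\nu-\beta)/3+\kappa T_{\rm dyn}}{(2+B)\,\eta+\kappa T_{\rm dyn}} .\tag{15}$$

The exception is a uniform core containing the Sun, for which $v\propto r$ and $T_{\rm dyn}=0$. The condition $\beta<\nu$ holds whenever the DM rotation curve is rising at the Sun. Only an upper limit on $\rho_\odot$ is needed.

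To derive Eq. (15), set $G=R=1$ and write the halo as a stack of uniform spheroids. Let $A_m(t)$ be the moment of the spheroid $\{\rho>t\}$ filled with unit density. Then

$$M_m[\rho]=\int_0^\infty A_m\,dt,\qquad M_m[\varepsilon]=\int_0^\infty(2t+B\rho_\odot)\,A_m\,dt .\tag{16}$$

With $\lambda=c^2-a^2$, the classical field of a uniform spheroid [13] is

$$\omega_t^2(r)=4\pi a^2c\int_{\max(r,a)}^\infty\frac{du}{u^3\sqrt{u^2+\lambda}} .\tag{17}$$

Equation (11) gives $A_1=\omega_t^2(1)$ and $A_3=-\int_0^1r^4\,d\omega_t^2$.

The outer levels, $t<\rho_\odot$, have $a>1$, so $\omega_t$ is constant for $r\le1$. The factor $c/\sqrt{u^2+\lambda}$ increases with $c$. It equals $a/u$ at $c=a$ and tends to 1 as $c\to\infty$. Hence

$$A_3=0,\qquad 0<A_1\le4\pi/\nu\qquad(t<\rho_\odot).\tag{18}$$

The inner levels, $t>\rho_\odot$, have $a<1$. Define

$$\sigma=-\frac{d\omega_t^2}{dr}\bigg|_{r=1}=\frac{4\pi a^2c}{\sqrt{1+\lambda}},\qquad h(u)=\sqrt{\frac{1+\lambda}{u^2+\lambda}} .$$

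Then

$$A_1=\sigma\int_1^\infty\frac{h\,du}{u^3},\qquad A_3=\sigma\int_a^1h\,u\,du=\frac{4\pi a^2c\,(1-a^2)}{\sqrt{1+\lambda}+c}.\tag{19}$$

Three facts follow for these levels.

(i) $A_1\le\sigma/\nu$. For $u\ge1$ we always have $h\le1$, and $h\le1/u$ if $\lambda\le0$.

(ii) $A_3\le4\pi/(3\kappa)$. At fixed $a$, $A_3$ increases with $c$. At $c=a$ it is $4\pi a^3(1-a)\le27\pi/64$. As $c\to\infty$ it tends to $2\pi a^2(1-a^2)\le\pi/2$.

(iii) $A_3/A_1$ is nondecreasing in $t$. Lowering $c$ at fixed $a$ lowers $\lambda$. Since $h^2=1+(1-u^2)/(u^2+\lambda)$, this raises $h$ for $u<1$ and lowers it for $u>1$, so the ratio grows. Lowering $a$ at fixed $c$ raises $\lambda$, and the ratio again grows because

$$\frac{A_3}{A_1}=\frac{\sqrt{1+\lambda}-c}{\int_1^\infty u^{-3}(u^2+\lambda)^{-1/2}\,du}.$$

Fact (iii) is what allows the flattening to vary freely with radius.

Now let $X=M_1[\rho]=\omega^2(1)$ and $Y=M_3[\rho]=T_{\rm dyn}X$. We have $Y>0$ unless $\rho$ nowhere exceeds $\rho_\odot$. Let $f>0$ be the fraction of $X$ supplied by the outer levels.

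Only the inner levels contribute to the slope of $\omega^2$ at the Sun, so $\beta X=\int_{\rho_\odot}^\infty\sigma\,dt$. We may differentiate under the integral because $a(t)\ne1$ for $t\ne\rho_\odot$, and $a(t)$ stays away from 1 at large $t$. Fact (i) then gives

$$f\ge1-\beta/\nu .\tag{20}$$

For a nonnegative function with a given integral and a given ceiling, the first moment is extremal when the function is packed against one end of its interval. This is the bathtub principle [14]. We pack $A_3$ just above $t=\rho_\odot$, using (ii), and the outer $A_1$ just below it, using Eq. (18). With $W=(2+B)\rho_\odot$, this gives

$$M_3[\varepsilon]\ge Y\left(W+\frac{3\kappa Y}{4\pi}\right),\qquad M_1^{\rm out}[\varepsilon]\le fX\left(W-\frac{\nu fX}{4\pi}\right).\tag{21}$$

On the inner levels, both $2t+B\rho_\odot$ and $A_3/A_1$ are nondecreasing in $t$. Their covariance in the measure $A_1\,dt$ is therefore nonnegative, by Chebyshev's inequality. Explicitly,

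$$M_1^{\rm in}[\varepsilon]\le(1-f)\,\frac XY\,M_3[\varepsilon].\tag{22}$$

Adding the inner and outer parts of $M_1[\varepsilon]$, we obtain

$$\frac{T_{\rm dyn}}{T}=\frac{Y\,M_1[\varepsilon]}{X\,M_3[\varepsilon]}\le1-f+f\,\frac{W-\nu fX/4\pi}{W+3\kappa Y/4\pi}.$$

Since $\rho_\odot=3\eta X/4\pi$, this is

$$1-\frac{T_{\rm dyn}}{T}\ge f\,\frac{\nu f/3+\kappa T_{\rm dyn}}{(2+B)\eta+\kappa T_{\rm dyn}}>0 .\tag{23}$$

The middle expression increases with $f$, so Eq. (20) yields Eq. (15).

The bound is attained. For $\nu=3$, take a uniform sphere containing the Sun and add a concentric uniform sphere of radius $3R/4$, with any density. Every inequality used above is then an equality. For $\nu=2$, equality is approached by two very long spheroids, the inner one with $a=R/\sqrt2$.

**Gamma Rays and Neutrinos.** The table evaluates Eq. (15) for three illustrative DM rotation curves, with $R=8.2$ kpc, $B=0$ and $\eta\le1$. The last condition reads $\rho_\odot\le0.70\,(v(R)/150\ {\rm km\,s^{-1}})^2$ GeV cm$^{-3}$, to be compared with measured values of about $0.3$–$0.6$ GeV cm$^{-3}$ [15]. Each row applies to every spheroidal halo with that rotation curve. Lower bounds are rounded down.

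| DM rotation curve | $\beta$ | Decay | Annihilation, no prolate contours | Annihilation, any spheroids |
|---|---|---|---|---|
| $v^2\propto r^2/(r^2+R^2)$ | 1 | $T=0.227$ | $T\ge0.34$ | $T\ge0.27$ |
| $v^2\propto r$ | 1 | $T=0.333$ | $T\ge0.53$ | $T\ge0.42$ |
| that of NFW, $r_s=20$ kpc | 1.40 | $T=0.487$ | $T\ge0.70$ | $T\ge0.56$ |

In these examples annihilation raises $T$ by at least 45% if no contour is prolate, and by at least 15% in general.

The setting of [1] provides an additional handle. TeV leptons come from nearby, so their flux approximately fixes the emissivity at the Sun, given a branching ratio to primaries. At equal local emissivity and $B=0$, Eq. (21) gives

$$\frac{M_3^{\rm ann}}{M_3^{\rm dec}}\ge2+\frac{\kappa T_{\rm dyn}}{\eta}.\tag{24}$$

This exceeds 3.2 for the last row of the table. The overproduction argument of [1] thus survives for every profile in our class, provided the GC flux is replaced by $M_3$.

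To estimate the statistics required, assume uniform exposure and counts dominated by an isotropic background. The sky averages of $({\rm Re}\,w_1)^2$ and $({\rm Re}\,w_3)^2$ are $1/3$ and $19/3-8\ln2$, and the two weights are orthogonal. If the dipole is measured at $Z\gg1$ standard deviations, then

$$\delta T\simeq\frac{\sqrt{2.36+T^2}}{Z}.\tag{25}$$

For the last row with no prolate contours, the smallest allowed gap amounts to $3\,\delta T$ at $Z\approx22$.

We close with the limitations of the test.

- We have analyzed no data. The DM rotation curve depends on the baryonic model [16], and the rows of the table overlap. A decision requires $T_{\rm dyn}$ to be known to better than the gap, which is about 0.05 to 0.2 in these examples.
- The decay sum rules, Eq. (6), hold for any halo. The annihilation bound is proved only for aligned spheroids, and we have not extended it to triaxial or tilted halos. Some restriction is unavoidable, since a uniform body of any shape has $\rho^2\propto\rho$. The gap also closes as $B\to\infty$, as it must.
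- The weights are analytic in each hemisphere and cannot be made to vanish on a mask. The test needs full-sky coverage, and is best suited to lines and other sharp features that can be separated from foregrounds by their spectrum.
- We assumed prompt, isotropic, unabsorbed emission and a position-independent cross section. Inverse Compton photons and mediators that travel Galactic distances [17] are not covered.
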